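\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\cO{\mathcal{O}}
\def\bm{\mathbf{m}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\bc{\mathbf{c}}
\def\bd{\mathbf{d}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\ee}{e}
\DeclareMathOperator{\length}{l}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\begin{document}

\title{On the genus of complete intersection singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerner and N\'emethi conjectured that an isolated complete intersection
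singularity of dimension $n\geq 3$ and codimension $r$ satisfies
$\mu\geq C_{n,r}p_g$, for an explicit constant $C_{n,r}$. We prove this
whenever $\mu$ is large in terms of $n$ and $r$, and we find the optimal
second term in the inequality. For $r\geq 2$ and $n\geq 16^{r+3}$ we prove
the conjecture with no condition on $\mu$. Thus in each codimension
$r\geq 2$ it holds outside a finite set of pairs $(n,\mu)$. The method is to
compare the initial ideals of the powers of the Jacobian module with those of
the Frobenius powers of the adjoint ideal.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be the germ of a complex isolated complete intersection singularity
(ICIS), of dimension $n$ and embedding dimension $N=n+r$. We call $r$ its
codimension. Two basic invariants of $X$ are the Milnor number $\mu$, the
middle Betti number of a smoothing, and the geometric genus
$p_g=\length(\omega_X/\pi_*\omega_Y)$, where $\pi\colon Y\to X$ is a
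resolution.

Durfee conjectured in \cite{durfee} that $\mu\geq 6p_g$ when $n=2$, and the
expected extension to higher dimensions was $\mu\geq (n+1)!\,p_g$. Kerner and
N\'emethi showed in \cite{kn1}, \cite{kn2} that this fails when $r\geq 2$.
For $n\geq 3$ they proposed the corrected inequality
\begin{equation}\label{KN}
\mu\geq C_{n,r}\,p_g,\qquad C_{n,r}=\binom{N-1}{n}\frac{n!}{\lambda_n},
\end{equation}
where $\lambda_j=\int_{[0,1]^r}(x_1+\dots+x_r)^j\,dx$. The constants
$C_{n,r}$ decrease from $(n+1)!$ to $2^n$ as $r$ grows. They proved
(\ref{KN}) for homogeneous singularities \cite{kn2}, and for Newton
non-degenerate ones whose diagrams are large multiples of fixed convenient
diagrams \cite{kn3}. Weighted homogeneous hypersurfaces had been treated by
Yau and Zhang \cite{yz}. In these cases one has combinatorial formulas for
both invariants. For inequalities in dimension two, see \cite{kollar} and
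\cite{enokizono}; for recent related conjectures, see \cite{ef}.

We prove (\ref{KN}) with no assumption on the form of the equations, in two
ranges. Let $\mu'$ be the Milnor number of a general hyperplane section of
$X$. Our first result (Theorem~\ref{large_mu}) is that for fixed $n\geq 3$
and $r$,
\begin{equation}\label{second}
\liminf_{\mu\to\infty}\frac{\mu-C_{n,r}\,p_g}{\mu'}
=\frac{(N-1)^2\lambda_{n-1}}{2\lambda_n}-N>0,
\end{equation}
the limit being taken over all ICIS of dimension $n$ and codimension $r$. In
particular, (\ref{KN}) holds once $\mu$ is large enough. The second result
(Theorem~\ref{large_n}) is that (\ref{KN}) holds for every ICIS with
$r\geq 2$ and $n\geq 16^{r+3}$.

This falls short of the full conjecture. In each codimension $r\geq 2$, a
finite set of pairs $(n,\mu)$ remains undecided.

\bigskip

The proof starts from an idea of Musta\c{t}\u{a} \cite{mustata}. Passing to
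an initial ideal loses multiplicity, but nothing is lost in the limit if one
takes the initial ideals of all the powers. We apply this to the Jacobian
module of $X$, whose Buchsbaum--Rim multiplicity is $\mu+\mu'$. The result
is a family of ideals $\ba_k$ indexed by $k\in\NN^r$. Its multiplicity is a
convex function, whose integral over a simplex computes $\mu+\mu'$.

After reduction modulo $p$, the Frobenius power of the adjoint ideal has
colength $p^Np_g$. It also has initial ideals $\bc_k$, now indexed by the
cube $\{0,\dots,p-1\}^r$, and by differentiating we find that $\bc_k$
essentially contains $\ba_k$. Comparing the cube with the simplex gives
$C_{n,r}p_g\leq\mu+\mu'$.

The main difficulty is to remove the term $\mu'$. We do this by a dichotomy.
If the adjoint ideal has large colength on a general hyperplane section, then
we gain from the convexity of the colengths of the multiplier ideals of the
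maximal ideal. If that colength is small, then the ideals $\bc_k$ near the
far corner of the cube are much larger than the $\ba_k$. The two cases are
linked by a Minkowski inequality for colengths, which we prove by another
deformation to monomial ideals.

\smallskip

The first section constructs the families of ideals and states the technical
result, Theorem~\ref{main}. The second proves it by reduction to positive
characteristic. The last one deduces the two results above.

\section{Milnor number versus multiplicity}

For the first two lemmas, $(\cO,\bm)$ is a Cohen--Macaulay local ring of
dimension $n\geq 1$ which contains its infinite residue field. We count $\cO$
among the zero-dimensional ideals, with multiplicity zero. For a
zero-dimensional ideal $\bc$ we put
$$\|\bc\|:=\big(n!\cdot\length(\cO/\bc)\big)^{1/n}.$$
The exponent always refers to the ring which contains the ideal. We write
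$|x|=\sum_ix_i$, $\one=(1,\dots,1)$ and $t_+=\max\{t,0\}$.

\begin{lemma}\label{minkowski}
If $\ba$ and $\bc$ are zero-dimensional ideals and $j\in\NN$, then
$$\|\bc\,\ba^j\|\leq\|\bc\|+(j+n)\ee(\ba)^{1/n}.$$
\end{lemma}

\begin{proof}
Suppose first that $\bc$ is a monomial ideal in a power series ring and that
$\ba=\bm$. Let $U(\bc)\subseteq\RR_+^n$ be the union of the sets
$k+\RR_+^n$, over the exponents $k$ of the monomials in $\bc$. Its complement
is star-shaped, of volume $\length(\cO/\bc)$. If $\rho_{\bc}$ is the radial
function of this complement, then $\|\bc\|$ is a fixed multiple of the
$L^n$-norm of $\rho_{\bc}$. Since
$$U(\bc\,\bm^j)\supseteq U(\bc)+\{x\in\RR_+^n\mid |x|\geq j+n\},$$
we have $\rho_{\bc\bm^j}(x)\leq\rho_{\bc}(x)+(j+n)/|x|$. The triangle
inequality gives the assertion. (This radial argument is familiar in convex
geometry; compare \cite{mr}.)

In general, we may assume that $\cO$ is complete and $\ba\neq\cO$. Choose a
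reduction $(g_1,\dots,g_n)$ of $\ba$. Then $\cO$ is free of rank
$\ee(\ba)$ over the power series ring in the $g_i$. Fix a monomial order on
this free module. The initial module of $\bc$ is a direct sum of $\ee(\ba)$
monomial ideals $\bc_i$, and that of $\bc\,\ba^j$ contains
$\bigoplus_i\bc_i(g_1,\dots,g_n)^j$. Passing to initial modules preserves
colengths. Hence
$$\|\bc\,\ba^j\|\leq\Big(\sum_i(\|\bc_i\|+j+n)^n\Big)^{1/n}
\leq\|\bc\|+(j+n)\ee(\ba)^{1/n}.\qedhere$$
\end{proof}

Assume now that $\cO$ is the local ring at a closed point of a reduced
complex scheme of finite type. A \emph{graded family} indexed by $\NN^h$
consists of zero-dimensional ideals $\ba_k$, with $\ba_0=\cO$ and
$\ba_k\ba_l\subseteq\ba_{k+l}$. There is then a constant $c$ such that
$\bm^{c|k|}\subseteq\ba_k$ for all $k$. The following two limits exist and
are equal:
\begin{equation}\label{volmult}
\varphi(k):=\lim_{L\to\infty}\frac{\ee(\ba_{Lk})}{L^n}
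=\lim_{L\to\infty}\frac{\|\ba_{Lk}\|^n}{L^n}.
\end{equation}
This was proved in \cite{mustata} for regular rings, and in
\cite[Theorem~6.5]{cutkosky} in the generality we need.

We also use Teissier's inequality
$\ee(\ba\bb)^{1/n}\leq\ee(\ba)^{1/n}+\ee(\bb)^{1/n}$ (see \cite{hs}). It
shows that $\varphi^{1/n}$ is subadditive. Therefore $\varphi$ extends to a
continuous convex function on $\RR_{>0}^h$, homogeneous of degree $n$ and
bounded on bounded sets. We call it the \emph{multiplicity function} of the
family.

\begin{lemma}\label{limit}
If $k_L\in\NN^h$ and $k_L/L\to x\in\RR_{>0}^h$, then
$\|\ba_{k_L}\|^n/L^n\to\varphi(x)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{minkowski}, there is $C$ such that
$\|\ba_{k+l}\|\leq\|\ba_k\|+C(|l|+1)$ for all $k$ and $l$. Choose rational
points $l^-/q<x<l^+/q$ close to $x$, and let $j=\lfloor L/q\rfloor$. For
$L\gg0$ we have $jl^-\leq k_L\leq jl^+$. Apply the above inequality to these
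two pairs, use (\ref{volmult}), and let $l^{\pm}/q$ tend to $x$.
\end{proof}

Let $B=(0,1)^r$ and $\Delta_s=\{x\in\RR_{>0}^r\mid |x|=s\}$. We denote by
$\av_Z$ the average over $Z$ with respect to Lebesgue measure. The next lemma
plays the part of the inequality between averages of mixed covolumes used in
\cite{kn3}.

\begin{lemma}\label{cube}
If $0<s<r$ and $\varphi$ is a bounded convex function on $\Delta_s$, then
$\av_{B\cap\Delta_s}\varphi\leq\av_{\Delta_s}\varphi$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. For $0<w<s$, let
$h(w)$ be the average of $\varphi((s-w)\xi,w)$, where $\xi$ runs over the
unit simplex in $\RR^{r-1}$. The function $h$ is convex. Let $g_0$ and $g_1$
be the probability densities of the coordinate $x_r$ on $\Delta_s$ and on
$B\cap\Delta_s$, respectively. Then $\av_{\Delta_s}\varphi=\int hg_0$, while
$\av_{B\cap\Delta_s}\varphi\leq\int hg_1$ by induction.

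For $w<1$, the ratio $g_1/g_0$ is proportional to the measure of
$\{\xi\mid\max_i\xi_i<1/(s-w)\}$, so it is non-decreasing. For $w>1$ it is
zero. Hence $g_1-g_0$ is non-negative on an interval and non-positive outside
it. Let $h_0$ be the affine function which agrees with $h$ at the ends of
this interval. Then $(h-h_0)(g_1-g_0)\leq0$ everywhere. Both densities have
mass $1$ and mean $s/r$, so $\int h_0(g_1-g_0)=0$. This gives
$\int hg_1\leq\int hg_0$.
\end{proof}

\bigskip

From now on $X$ is an ICIS of dimension $n$ and codimension $r\geq1$, and
$d:=n-1$. By finite determinacy, we may assume that its local ring is
$\cO=R/(f_1,\dots,f_r)$, where $R$ is the localization of
$\CC[z_1,\dots,z_N]$ at the origin and the $f_j$ are polynomials of order at
least two. We write $\bm$ for the maximal ideal of any of our local rings.

Let $M\subseteq\cO[y_1,\dots,y_r]_1$ be the Jacobian module, generated by the
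linear forms $\sum_j(\partial f_j/\partial z_i)y_j$. It has finite colength.
For any submodule $E\subseteq\cO[y]_1$ of finite colength, the
Buchsbaum--Rim multiplicity is defined by
$$\length(\cO[y]_K/E^K)=\ee(E)\frac{K^{N-1}}{(N-1)!}+O(K^{N-2}).$$

Order the monomials in $y$ by degree and then lexicographically. Let
$\ba_k(E)$ be the ideal of those $g\in\cO$ for which $E^{|k|}$ contains an
element of the form $gy^k+(\text{smaller terms})$. These ideals form a graded
family. We put $\ba_k=\ba_k(M)$, and note that $\ba_k\subseteq\bm^{|k|}$.

The ideals $\ba_k$ do not depend on the choice of linear coordinates, and we
take these to be very general. In particular, $z:=z_N$ satisfies
$v(z)=v(\bm)$ for every Rees valuation $v$ of every $\ba_k$. Let
$\cO'=\cO/(z)$ be the local ring of the hyperplane section $X'$. The objects
attached to $X'$ are marked with a prime. For example, $M'$ is its Jacobian
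module, $\ba'_k=\ba_k(M')$, and $\mu''$ is the Milnor number of a general
hyperplane section of $X'$. A zero-dimensional germ of length $\nu$ has
Milnor number $\nu-1$.

The first $N-1$ generators of $M$ generate a reduction of $M$. The theorem of
Buchsbaum and Rim and the L\^e--Greuel formula then give
\begin{equation}\label{legreuel}
\ee(M)=\mu+\mu',\qquad \ee(M\cO')=\ee(M')=\mu'+\mu'',
\end{equation}
the second formula being for $n\geq2$ (see \cite{kleiman}).

\begin{definition}
Let $\varphi$ be the multiplicity function of $\{\ba_k\}$, and let
$\alpha=\av_{\Delta_1}\varphi$. If $n\geq2$, let $\chi$ be the multiplicity
function of the family $\{\ba_k\cO'\}$, and put
$$\beta=(\av_{\Delta_1}\chi)^{1/d},\qquad\gamma=\ee(\bm)^{1/d}.$$
\end{definition}

\begin{lemma}\label{alpha}
We have $\binom{N-1}{n}\alpha=\mu+\mu'$. If $n\geq2$, then
$\beta^d\geq\alpha'$ and $\beta\geq\gamma$.
\end{lemma}

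\begin{proof}
For every $E$ we have
$\length(\cO[y]_K/E^K)=\sum_{|k|=K}\length(\cO/\ba_k(E))$. Let $\varphi_E$ be
the multiplicity function of $\{\ba_k(E)\}$. Sum over $K\leq L$ and let $L$
go to infinity. Lemma~\ref{limit} and dominated convergence give
$$\frac{\ee(E)}{N!}=\frac1{n!}\int_{|x|\leq1}\varphi_E
=\frac{\av_{\Delta_1}\varphi_E}{n!\,(r-1)!\,N}.$$
The first assertion now follows from (\ref{legreuel}). For the second, apply
the same formula on $X'$ to $M\cO'$ and to $M'$, and note that
$\ba_k\cO'\subseteq\ba_k(M\cO')$. The last one holds because
$\ba_k\subseteq\bm^{|k|}$ and $\ee(\bm\cO')=\ee(\bm)$.
\end{proof}

We need two more graded families. The first is $\{\bm^{|k|}\ba_k\}$, with
multiplicity function $\varphi^+$. The second is $\ba_{k,t}=(\ba_k:z^t)$,
indexed by $\NN^{r+1}$, with multiplicity function $\varphi(x,t)$. We put
$\varphi(x,0)=\varphi(x)$.

\begin{lemma}\label{slices}
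If $n\geq2$, then for all $s>0$ and $t\geq0$,
\begin{align*}
\av_{\Delta_s}\varphi(\cdot,t)
 &\leq\alpha s^n-n\int_0^t(\beta s-\gamma\tau)_+^d\,d\tau,\\
\av_{\Delta_s}\varphi^+&\leq\big(\alpha+n(\beta+\gamma)^d\big)s^n.
\end{align*}
In particular, $\alpha\geq\alpha'$.
\end{lemma}

\begin{proof}
For every zero-dimensional ideal $\bc$ we have
\begin{equation}\label{colon}
\length(\cO/\bc)=\length(\cO/(\bc:z))+\length(\cO'/\bc\cO').
\end{equation}
Let $\chi(x,t)$ be the multiplicity function of $\{\ba_{k,t}\cO'\}$. By
iterating (\ref{colon}) and using Lemma~\ref{limit}, we get
$$\varphi(x)-\varphi(x,t)=n\int_0^t\chi(x,\tau)\,d\tau.$$
By the choice of $z$, the ideal $\bm^t\ba_{k,t}$ lies in the integral closure
of $\ba_k$. Teissier's inequality on $\cO'$ therefore gives
$\chi(x)^{1/d}\leq\chi(x,\tau)^{1/d}+\gamma\tau$. Taking $L^d$-norms over
$\Delta_s$, we obtain
$\av_{\Delta_s}\chi(\cdot,\tau)\geq(\beta s-\gamma\tau)_+^d$. This proves the
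first inequality.

Since $(\bm\bc:z)\supseteq\bc$, formula (\ref{colon}) also gives
$$\length(\cO/\bm^{|k|}\ba_k)\leq\length(\cO/\ba_k)
+|k|\cdot\length(\cO'/\bm^{|k|}\ba_k\cO').$$
Hence $\varphi^+(x)\leq\varphi(x)+n|x|(\chi(x)^{1/d}+\gamma|x|)^d$. The second
inequality follows by taking $L^d$-norms again. Finally, the first inequality
for $s=t=1$, together with $\gamma\leq\beta$, shows that
$\alpha\geq\beta^d\geq\alpha'$.
\end{proof}

For $a\geq0$ we put
$$F(a)=\int_B(a-|x|)_+^d\,dx,\qquad
G(a)=\int_B\int_0^{|x|}(v^d-a^d)_+\,dv\,dx.$$
The function $F$ is continuous and non-decreasing, with $F(r)=\lambda_d$. The
function $G$ is non-increasing, and it is positive for $a<r$. The following
theorem, proved in the next section, is the technical heart of the paper.

\begin{theorem}\label{main}
Suppose that $n\geq3$, and let
$$D=\frac{\alpha\lambda_n-n!\,p_g}{n\beta^d}.$$
There is a real number $a\geq0$ such that
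\begin{enumerate}
\item $D\geq(\beta/\gamma)\,G(a)$;
\item $D\geq\frac{N-1}{2}F(a)-\lambda_n(1+\gamma/\beta)^d$;
\item $D\geq\frac{n-r-1}{2}F(a)$, if $n>r$.
\end{enumerate}
Moreover, for every $A$ there is $\epsilon=\epsilon(n,r,A)>0$ such that
\begin{enumerate}
\item[(4)] if $\alpha'\leq A$, then
$n!\,p_g\leq(1-\epsilon)\alpha\lambda_n$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{translation}
If $n\geq3$, then
$$\mu+\mu'-C_{n,r}\,p_g\geq\frac{(N-1)D}{\lambda_n}\,(\mu'+\mu'').$$
\end{corollary}

\begin{proof}
By Lemma~\ref{alpha}, the left hand side equals
$(N-1)\binom{N-2}{d}\beta^dD/\lambda_n$, and
$\binom{N-2}{d}\beta^d\geq\mu'+\mu''$. It remains to note that $D\geq0$ by
Theorem~\ref{main}(1).
\end{proof}

\section{Initial ideals in positive characteristic}

Throughout this section $n\geq3$. Fix a resolution $Y\to\Spec\cO$ which is an
isomorphism away from the closed point. For an exceptional prime divisor $E$,
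let $k_E$ be the order along $E$ of a generator $\omega$ of $\omega_X$. We
may assume that $\ord_E(z)=\ord_E(\bm)$ for all such $E$. For $s\in\ZZ$, put
$$\bb_s=\{g\in\cO\mid\ord_E(g)+k_E\geq s\cdot\ord_E(\bm)
\text{ for all }E\}.$$
Thus $\bb_0$ is the adjoint ideal, and $\length(\cO/\bb_0)=p_g$. Let
$$u=\length(\cO'/\bb_0\cO').$$

\begin{lemma}\label{convex}
For every $s\in\ZZ$ we have $\length(\cO/\bb_s)\geq p_g+su$.
\end{lemma}

\begin{proof}
Since $(\bb_s:z)=\bb_{s-1}$, formula (\ref{colon}) gives
$$\length(\cO/\bb_s)-\length(\cO/\bb_{s-1})=\length(\cO'/\bb_s\cO').$$
The right hand side is non-decreasing in $s$ and equals $u$ for $s=0$.
\end{proof}

We now reduce to characteristic $p$. At the $i$-th stage we spread out, over a
finitely generated $\ZZ$-algebra, the rings, the resolution, and the members
of index of degree at most $i$ in each of our graded families. We then pass to
the geometric fiber over a general closed point. We choose the characteristics
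$p=p_i$ to be increasing, and all limits in $p$ are taken along this sequence.
The reductions are denoted by the same letters as before. By generic flatness
we may arrange the following.
\begin{enumerate}
\item[(a)] $\cO$ and $\cO'$ are normal complete intersections, and $Y$ is a
resolution with the same numerical data. The ideals $\bb_s$, defined by the
same formula, have the same colengths for $-r\leq s\leq N$. The ideal $\bb_0$
is the reduction of the original one, and $u$ is unchanged.
\item[(b)] Each reduced ideal $\ba$, including $\bb_0$ and $\bm$, keeps its
Hilbert--Samuel function. Its normalized Rees algebra remains normal, so
$\overline{\ba^j}\subseteq\ba^{j-C}$ with $C$ independent of $p$ and $j$.
\item[(c)] The generators of the reduced ideals $\ba_l$ and $\ba'_l$ are still
leading coefficients of elements of $M^{|l|}$ and $(M')^{|l|}$. Moreover,
$z^t\ba_{l,t}\subseteq\ba_l$.
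\end{enumerate}
In characteristic $p$, each graded family is understood to be the one
generated by its reduced members. Then (c) holds for all indices. Multiplicity
functions always refer to characteristic zero.

\begin{lemma}\label{transport}
Let $\{\bd_k\}$ be one of our graded families, with multiplicity function
$\psi$, in a ring of dimension $m$. Suppose that $k_p/p$ tends to a point $x$
with positive coordinates. Then for arbitrary zero-dimensional ideals $\bc_p$
in characteristic $p$,
$$\|\bc_p\,\bd_{k_p}\|\leq\|\bc_p\|+p\,\psi(x)^{1/m}+o(p).$$
\end{lemma}

\begin{proof}
By (\ref{volmult}), we can choose $l$ and $L$ such that $l/L<x$ is close to
$x$ and $\ee(\bd_l)/L^m$ is close to $\psi(x)$. Let $j=\lfloor p/L\rfloor$.
For $p\gg0$ we have $\bd_{k_p}\supseteq\bd_l^j\,\bm^{c|k_p-jl|}$, with $c$
independent of $p$, $l$ and $L$. Now apply Lemma~\ref{minkowski} twice.
\end{proof}

Put $I=(f_1,\dots,f_r)\subset R$ and $\Lambda=\{0,\dots,p-1\}^r$. For
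$k\in\Lambda$, let
$$f^{[k]}=\prod_jf_j^{p-1-k_j},\qquad
P_{<k}=I^{[p]}+(f^{[l]}\mid l\in\Lambda,\ y^l<y^k).$$
Note that $If^{[k]}\subseteq P_{<k}$.

\begin{definition}
Let $J\supseteq I^{[p]}$ be a zero-dimensional ideal of $R$. Its
\emph{initial ideals} are
$$\bc_k(J)=\{g\in\cO\mid gf^{[k]}\in J+P_{<k}\},\qquad k\in\Lambda.$$
\end{definition}

\begin{lemma}\label{initial}
With this notation, the following hold.
\begin{enumerate}
\item $\length(R/J)=\sum_{k\in\Lambda}\length(\cO/\bc_k(J))$.
\item $J\cO\subseteq\bc_k(J)$, with equality for $k=(p-1)\one$.
\item Suppose that $k+l\in\Lambda$, and that all partial derivatives of order
$|l|$ map $J$ into an ideal $\widetilde J\supseteq J$. Then
$\bc_k(J)\,\ba_l\subseteq\bc_{k+l}(\widetilde J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideals $J+P_{<k}$ filter $R/J$, with successive quotients
$\cO/\bc_k(J)$. This gives (1). Assertion (2) follows from the definition,
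since for $k=(p-1)\one$ we have $f^{[k]}=1$ and $P_{<k}=I$.

For (3), define an $R$-linear map $\theta\colon R[y]\to R/I^{[p]}$ by
$\theta(y^k)=k!\,f^{[k]}$ if $k\in\Lambda$, and $\theta(y^k)=0$ otherwise. Let
$\partial_i=\partial/\partial z_i$ and $m_i=\sum_j(\partial_if_j)y_j$. Since
$p-1-k_j=-(k_j+1)$ in $R$, we have
$$-\partial_i\theta(Q)=\theta(m_iQ-\partial_iQ)\qquad
\text{for all }Q\in R[y].$$

Let $g\in\bc_k(J)$. There is $Q=gy^k+(\text{smaller terms})$ such that
$\theta(Q)\in J/I^{[p]}$. Let $h$ be the coefficient of $y^l$ in an element
$$W=\sum_{|\rho|=|l|}w_\rho\, m_1^{\rho_1}\cdots m_N^{\rho_N},
\qquad w_\rho\in R,$$
whose larger terms vanish modulo $I$. Applying
$\sum_\rho w_\rho(-\partial)^\rho$ to $\theta(Q)$ gives an element
$\theta(Q_1)$ of $\widetilde J/I^{[p]}$, where $Q_1-WQ$ has degree less than
$|k+l|$ in $y$. The coefficient of $y^{k+l}$ in $Q_1$ is $gh$ modulo $I$. The
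larger terms have degree $|k+l|$ and coefficients in $I$, so $\theta$ maps
them into $P_{<k+l}$. As $(k+l)!$ is a unit, we conclude that
$gh\in\bc_{k+l}(\widetilde J)$. By (c), such elements $h$ generate an ideal
containing $\ba_l$.
\end{proof}

The ideals to which we apply this lemma are defined using the trace of the
Frobenius morphism, as in the theory of test ideals (see \cite{bms},
\cite{hw}). Every $h\in R$ can be written uniquely as
$\sum_\rho z^\rho h_\rho^p$, with $\rho\in\{0,\dots,p-1\}^N$ and
$z^\rho=\prod_iz_i^{\rho_i}$. Put $T(h)=h_{(p-1,\dots,p-1)}$. Then
$T(g^ph)=gT(h)$ and $T(\partial_ih)=0$.

Let $\widetilde\bb_s\subseteq R$ be the inverse image of $\bb_s$. For
$\sigma\in\ZZ$, put
$$J_\sigma=\{h\in R\mid
T(\bm^jh)\subseteq\widetilde\bb_{\lfloor(j-\sigma)/p\rfloor}
\text{ for all }j\geq0\}.$$
These ideals contain $I^{[p]}$ and increase with $\sigma$. We also consider
$$J:=\widetilde\bb_0^{\,[p]}=\{h\in R\mid T(Rh)\subseteq\widetilde\bb_0\}.$$
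This ideal contains $J_0$, it is stable under the $\partial_i$, and it has
colength $p^Np_g$. Fix $c$ such that $c\cdot\ord_E(\bm)+k_E+1>0$ for all $E$.

\begin{lemma}\label{trace}
For $k\in\Lambda$, we have
$$\bc_k(J)\supseteq\bm^c\ba_k,\qquad\bc_k(J_{rp})\supseteq\bm^c\ba_k,\qquad
\bc_k(J_0)\supseteq\bm^{c+|k|}\ba_k.$$
Moreover, for $i\in\{0,r\}$,
$$\liminf_{p\to\infty}\frac{\length(R/J_{ip})}{p^N}
\geq p_g+\Big(\frac{N-1}{2}-i\Big)u.$$
\end{lemma}

\begin{proof}
The formula $g\mapsto T(f^{[0]}g)$ defines a $p^{-1}$-linear map
$\phi\colon\cO\to\cO$, since $f^{[0]}I\subseteq I^{[p]}$. As $\cO$ is
Gorenstein, duality for the Frobenius morphism shows that there is
$g_0\in\cO$ with $\phi(g)\omega=\mathcal C(g_0g\omega)$ for all $g$, where
$\mathcal C$ is the Cartier operator. Computing $\mathcal C$ in local
coordinates at the generic point of $E$ gives
$$\ord_E(\phi(g))+k_E+1\geq\frac{\ord_E(g)+k_E+1}{p}.$$
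If $g\in\bm^{j+c}$, the right hand side is larger than
$j\ord_E(\bm)/p$, so $\phi(g)\in\bb_{\lfloor j/p\rfloor}$. This shows that
$\bm^cf^{[0]}\subseteq J_0$, that is, $\bm^c\subseteq\bc_0(J_0)$.

We have $\bm J_\sigma\subseteq J_{\sigma-1}$ by definition. We also have
$\partial_iJ_\sigma\subseteq J_{\sigma+1}$, because
$T(g\,\partial_ih)=-T(h\,\partial_ig)$. Lemma~\ref{initial}(3) now shows that
$\bm^c\ba_k$ is contained in $\bc_k(J)$ and in $\bc_k(J_{|k|})$. The first
assertion follows, since $J_{|k|}\subseteq J_{rp}$ and
$\bm^{|k|}J_{|k|}\subseteq J_0$.

The $p^{-1}$-linear map
$$R\longrightarrow\bigoplus_{\rho\in\{0,\dots,p-1\}^N}
\cO/\bb_{\lfloor|\rho|/p\rfloor-i},\qquad h\mapsto(T(z^\rho h))_\rho,$$
is surjective and vanishes on $J_{ip}$. The residue of $|\rho|$ modulo $p$ is
equidistributed, so the average of $\lfloor|\rho|/p\rfloor$ is
$(N-1)(p-1)/2p$. The second assertion follows from Lemma~\ref{convex}.
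\end{proof}

The same definitions apply to $X'$. The image $J'$ of $J$ in $R'=R/(z)$ is the
Frobenius power of $\widetilde\bb_0R'$. It is therefore stable under
derivations, and it has colength $p^{N-1}u$. It contains the image of
$\bm^cf^{[0]}$. Its initial ideals $\bc'_k\subseteq\cO'$ satisfy
\begin{equation}\label{section}
\bm^c\ba'_k\subseteq\bc'_k,\qquad
\bc'_k\,\ba'_{(p-1)\one-k}\subseteq\bb_0^{[p]}\cO',
\end{equation}
by Lemma~\ref{initial}. In particular, $\|\bb_0^{[p]}\cO'\|/p$ is bounded.
After passing to a subsequence, we define the number $a$ of
Theorem~\ref{main} by
$$\beta a=\lim_{p\to\infty}\frac{\|\bb_0^{[p]}\cO'\|}{p}.$$

For $x\in B$ we put $k_p(x)=\lfloor px\rfloor\in\Lambda$, rounding each
coordinate. Lemma~\ref{initial}(1) can then be written as
\begin{equation}\label{integral}
\frac{n!\cdot\length(R/\widetilde J)}{p^N}
=\int_B\frac{\|\bc_{k_p(x)}(\widetilde J)\|^n}{p^n}\,dx.
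\end{equation}
For the ideals $\widetilde J$ considered above, and for their analogue $J'$,
the integrands are uniformly bounded. We may therefore apply Fatou's lemma in
both directions.

\begin{lemma}\label{link}
We have $\beta^dF(a)\leq d!\,u\leq\alpha'\lambda_d$.
\end{lemma}

\begin{proof}
Let $\varphi'$ be the multiplicity function of $\{\ba'_k\}$. By the first
inclusion in (\ref{section}), Lemma~\ref{transport} and (\ref{integral}), we
have $d!\,u\leq\int_B\varphi'$. This is at most $\alpha'\lambda_d$ by
Lemma~\ref{cube}.

The second inclusion in (\ref{section}) and Lemma~\ref{transport} give
$$\liminf_{p\to\infty}\frac{\|\bc'_{k_p(x)}\|}{p}
\geq\beta a-\varphi'(\one-x)^{1/d}.$$
After the substitution $x\mapsto\one-x$, we get
$$d!\,u\geq\int_B\big(\beta a-\varphi'(x)^{1/d}\big)_+^d\,dx.$$
By Lemmas~\ref{cube} and \ref{alpha}, the average of $(\varphi')^{1/d}$ over
$B\cap\Delta_s$ is at most $\beta s$. Jensen's inequality on each
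$B\cap\Delta_s$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, assertions {\rm(1)--(3)}]
Write $\bc_k=\bc_k(J)$. It contains $\bb_0^{[p]}$ by
Lemma~\ref{initial}(2), and $(\bc_k:z^t)$ contains $\bm^c\ba_{k,t}$ by
Lemma~\ref{trace}. Iterating (\ref{colon}) gives, for every $t\in\NN$,
$$\length(\cO/\bc_k)\leq\length(\cO/\bm^c\ba_{k,t})
+t\cdot\length(\cO'/\bb_0^{[p]}\cO').$$
Let $t(s)=\beta(s-a)_+/\gamma$. For $x\in B\cap\Delta_s$, take $k=k_p(x)$ and
$t=\lfloor p\,t(s)\rfloor$. By Lemma~\ref{transport},
$$\limsup_{p\to\infty}\frac{\|\bc_{k_p(x)}\|^n}{p^n}
\leq\varphi(x,t(s))+n\,t(s)(\beta a)^d.$$
By Lemmas~\ref{cube} and \ref{slices}, the average of the right hand side over
$B\cap\Delta_s$ is at most
$$\alpha s^n-n\int_0^{t(s)}\big((\beta s-\gamma\tau)^d-(\beta a)^d\big)\,d\tau
=\alpha s^n-\frac{n\beta^{n}}{\gamma}\int_0^s(v^d-a^d)_+\,dv.$$
Since $\length(R/J)=p^Np_g$, formula (\ref{integral}) gives (1).

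Next apply (\ref{integral}) to $J_0$ and to $J_{rp}$. Using
Lemmas~\ref{trace}, \ref{transport}, \ref{cube} and \ref{slices}, we obtain
\begin{align*}
n!\Big(p_g+\frac{N-1}{2}\,u\Big)&\leq\int_B\varphi^+
 \leq\big(\alpha+n(\beta+\gamma)^d\big)\lambda_n,\\
n!\Big(p_g+\frac{n-r-1}{2}\,u\Big)&\leq\int_B\varphi\leq\alpha\lambda_n.
\end{align*}
As $n!\,u\geq n\beta^dF(a)$ by Lemma~\ref{link}, these give (2) and (3).
\end{proof}

For the last assertion, we use the fact that the Frobenius powers of an ideal
with few generators are far from its ordinary powers. The estimate
(\ref{hanes}) below is the one used by Hanes in \cite{hanes}.

\begin{proof}[Proof of Theorem~\ref{main}, assertion {\rm(4)}]
We may assume that $p_g>0$, and we write $\bb=\bb_0$. By Lemma~\ref{link}, $u$
is bounded in terms of $n$, $r$ and $A$. The ideal $\bb\cO'$ has colength $u$,
so it is generated by $Nu+1$ elements. Moreover,
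$(\bb\cap z\cO)/z\bb\simeq(\bb:z)/\bb$ has length $u$. Hence $\bb$ is
generated by $g$ elements, for some $g$ depending only on $n$, $r$ and $A$.

Fix $L\geq1$, and put $\ba=\ba_{L\one}$, $e_1=\ee(\ba)/L^n$ and
$e_0=\ee(\bb)$. By Lemmas~\ref{initial}(2) and \ref{trace}, we have
$\ba^j\subseteq\bb^{[p]}$ for some $j=p/L+O(1)$. For every $i$, the image of
$\bb^{[p]}$ in $\cO/\bb^{p+i}$ has $g$ generators and is killed by $\bb^i$.
Therefore
\begin{equation}\label{hanes}
\length(\cO/\ba^j)\geq\length(\cO/\bb^{[p]})
\geq\length(\cO/\bb^{p+i})-g\cdot\length(\cO/\bb^i).
\end{equation}
Taking $i=\lfloor p/g\rfloor$ and letting $p$ go to infinity, we get
$$e_1\geq\big((1+1/g)^n-g^{1-n}\big)e_0\geq(1+1/g)e_0.$$

Let $(q_1,\dots,q_n)$ be a reduction of $\bb$, and let
$\bd=(\ba^j:(q_1^p,\dots,q_n^p))$. Multiplication by the $q_i^p$ embeds
$\cO/\bd$ in $(\bb^{[p]}/\ba^j)^{\oplus n}$. On the other hand,
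$\bd\,\bb^p\subseteq\overline{\ba^j}$. By Lemma~\ref{minkowski} and (b),
$$\|\bd\|\geq\|\overline{\ba^j}\|-(p+n)e_0^{1/n}
=p\,(e_1^{1/n}-e_0^{1/n})+o(p).$$
It follows that
$$\limsup_{p\to\infty}\frac{\|\bb^{[p]}\|^n}{p^n}\leq(1-\eta)e_1,
\qquad\text{where }
\eta=\frac1n\Big(1-\Big(\frac{g}{g+1}\Big)^{1/n}\Big)^n.$$
When $L$ goes to infinity, $e_1$ tends to $\varphi(\one)$, which is at most
$\alpha r^n$ by convexity.

Every $\bc_k(J)$ contains both $\bb^{[p]}$ and $\bm^c\ba_k$. Hence
(\ref{integral}) and Lemma~\ref{cube} give
$$n!\,p_g\leq\alpha\int_B\min\{|x|^n,(1-\eta)r^n\}\,dx.$$
The integral is smaller than $\lambda_n$ and depends only on $n$, $r$ and
$A$. This proves (4).
\end{proof}

\section{The inequality of Kerner and N\'emethi}

We first treat singularities with large Milnor number. Put
$$\kappa_{n,r}=\frac{(N-1)^2\lambda_d}{2\lambda_n}-N.$$
The positivity of this number appears, in terms of Stirling numbers, in
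\cite[\S3]{kn3}. We include a short proof.

\begin{lemma}\label{positive}
If $n\geq3$, then $\kappa_{n,r}>0$.
\end{lemma}

\begin{proof}
Integrating by parts in each variable gives
$$\lambda_n-\frac r2\lambda_d
=\frac d2\int_B|x|^{d-1}\sum_ix_i(1-x_i)\,dx
\leq\frac d2\Big(\lambda_d-\frac{\lambda_n}{r}\Big).$$
Hence $\lambda_n/\lambda_d\leq r(N-1)/(N+r-1)$. This is smaller than
$(N-1)^2/2N$ precisely when $(n-3)N+n+1>0$.
\end{proof}

\begin{example}\label{cones}
Let $X$ be the cone over a smooth complete intersection of $r$ hypersurfaces
of degree $m$, and let $m$ go to infinity. We have
$$\mu+\mu'=\binom{N-1}{n}m^r(m-1)^n,\qquad
\mu'=\binom{N-2}{d}m^{N-1}+O(m^{N-2}).$$
The adjoint ideal is $\bm^{rm-N+1}$, so
$$p_g=\sum_{k\in\{0,\dots,m-1\}^r}\binom{|k|}{n}
=\frac{m^r}{n!}\int_B\Big(m|x|-\frac{N-1}{2}\Big)^ndx+O(m^{N-2}).$$
The terms of degree $N$ in $\mu-C_{n,r}p_g$ cancel, and
$(\mu-C_{n,r}p_g)/\mu'$ tends to $\kappa_{n,r}$.
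\end{example}

\begin{lemma}\label{ratio}
Fix $n\geq3$ and $r$. If $\alpha'$ goes to infinity along a sequence of
singularities, then so does $\beta/\gamma$.
\end{lemma}

\begin{proof}
Let $Z$ be the curve cut out on $X$ by $n-1$ very general hyperplanes. Let
$\nu=\ee(\bm)$ be its multiplicity and $\delta$ its delta invariant. It has at
most $\nu$ branches, so the formula of \cite{bg} gives
$\mu(Z)+\nu-1\geq2\delta$. Applying Lemmas~\ref{alpha} and \ref{slices} to the
successive hyperplane sections, we get
$$\beta^d\geq\alpha'\geq\frac{\mu(Z)+\nu-1}{r}\geq\frac{2\delta}{r}.$$
For every $j$, comparison with the normalization of $Z$ gives
$$j\nu-\delta\leq\length(\cO_Z/\bm^j)\leq\binom{j+r}{r+1}.$$
Therefore
$$\Big(\frac\gamma\beta\Big)^d=\frac{\nu}{\beta^d}
\leq\frac{r}{2j}+\frac{1}{j\alpha'}\binom{j+r}{r+1}.$$
Let first $\alpha'$ and then $j$ go to infinity.
\end{proof}

\begin{theorem}\label{large_mu}
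Fix $n\geq3$ and $r\geq1$. As $X$ runs over all ICIS of dimension $n$ and
codimension $r$, we have
$$\liminf_{\mu\to\infty}\frac{\mu-C_{n,r}\,p_g}{\mu'}=\kappa_{n,r}>0.$$
In particular, there is $\mu_0(n,r)$ such that $\mu>C_{n,r}\,p_g$ whenever
$\mu\geq\mu_0(n,r)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{positive} and Example~\ref{cones}, it is enough to bound the
lower limit from below by $\kappa_{n,r}$. Consider a sequence of singularities
with $\mu\to\infty$. We are free to pass to subsequences.

Suppose first that $\alpha'$ is bounded. Then $\mu'$ is bounded by
Lemma~\ref{alpha}, and Theorem~\ref{main}(4) gives
$C_{n,r}p_g\leq(1-\epsilon)(\mu+\mu')$ for a fixed $\epsilon>0$. In this case
the ratio goes to infinity.

Suppose now that $\alpha'\to\infty$, so that $\beta/\gamma\to\infty$ by
Lemma~\ref{ratio}. If $a\leq a_0$ along the sequence, for some $a_0<r$, then
$D\geq(\beta/\gamma)G(a_0)\to\infty$ by Theorem~\ref{main}(1). Otherwise we may
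assume that $\liminf a\geq r$, and Theorem~\ref{main}(2) gives
$$\liminf D\geq\frac{N-1}{2}\lambda_d-\lambda_n
=\frac{(1+\kappa_{n,r})\lambda_n}{N-1}.$$
In both cases we conclude by Corollary~\ref{translation}.
\end{proof}

\begin{remark}
The same formula gives $\kappa_{2,r}=-(r-1)/(3r+1)$. This is negative for
$r\geq2$, in agreement with the failure of (\ref{KN}) for surfaces of higher
codimension found in \cite{kn2}.
\end{remark}

When the dimension is large, the integral defining $\lambda_n$ is concentrated
near the corner $\one$ of the cube. This is where Theorem~\ref{main}(1) is
most effective, and we no longer need any condition on $\mu$.

\begin{theorem}\label{large_n}
If $r\geq2$ and $n\geq16^{r+3}$, then every ICIS of dimension $n$ and
codimension $r$ satisfies $\mu>C_{n,r}\,p_g$.
\end{theorem}

\begin{proof}
Put $q=N-1=d+r$. Since $\mu''>0$, it is enough by
Corollary~\ref{translation} to show that $D\geq\lambda_n/q$. Let
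$$b=\min\{a/r,1\},\qquad\epsilon=\frac{2r}{(n-r-1)q}.$$

Suppose first that $b^q\geq\epsilon$. By restricting the integral which
defines $F(rb)$ to $(0,b)^r$ and rescaling, we get $F(a)\geq b^q\lambda_d$.
Theorem~\ref{main}(3) then gives $D\geq r\lambda_d/q\geq\lambda_n/q$.

Suppose now that $b^q<\epsilon$, so that $a=rb$. Our bound on $n$ implies that
$\epsilon\leq3r/q^2$ and $q^{2r/q}\leq4/3$. Therefore
\begin{equation}\label{small}
b^d\leq(3r/q^2)^{1-r/q}\leq4r/q^2.
\end{equation}
Since $\beta\geq\gamma$ and $\min\{v,a\}^d\leq a^{3d/4}v^{d/4}$,
Theorem~\ref{main}(1) gives
$$D\geq\frac{\lambda_n}{n}-\int_B\int_0^{|x|}\min\{v,a\}^d\,dv\,dx
\geq\frac{\lambda_n}{n}
-\frac{4\,b^{3d/4}r^n}{d+4}\int_B\Big(\frac{|x|}{r}\Big)^{(d+4)/4}dx.$$
In the last integral, substitute $x=\one-4w$ and use the inequality
$1-4t\leq(1-t)^4$. This bounds it by
$$4^r\int_B\Big(1-\frac{|w|}{r}\Big)^{d+4}dw\leq\frac{4^r\lambda_n}{r^n}.$$
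Hence $D\geq(1-4^{r+1}b^{3d/4})\lambda_n/n$. Finally, (\ref{small}) and
$q^{1/2}\geq4^{r+3}$ give
$$4^{r+1}b^{3d/4}\leq\frac{4^{r+2}r}{q^{3/2}}\leq\frac{r}{4q}
\leq\frac{r-1}{q}=1-\frac nq.$$
Thus $D\geq\lambda_n/q$ in this case as well.
\end{proof}

Together, the two theorems give the following.

\begin{corollary}
For every $r\geq2$ there is a finite set of pairs $(n,\mu)$ outside which the
conjecture of Kerner and N\'emethi holds for all ICIS of codimension $r$ and
dimension $n\geq3$.
\end{corollary}

\begin{question}
In the proof of Theorem~\ref{main}(1), the only information we use about the
restriction of $\bc_k(J)$ to $X'$ is that it contains $\bb_0^{[p]}\cO'$. This
is exact at the corner of the cube, but it is weak near its center. Can one
compare $\bc_k(J)\cO'$ with $\bc'_k$ throughout the cube? Such a comparison
seems to be what this method needs in order to reach the remaining cases of
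(\ref{KN}).
\end{question}

\end{document}
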